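\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\def\mR{\mathbb{R}}
\def\bX{\mathbf{X}}
\def\mA{\mathcal{A}}
\def\mF{\mathcal{F}}
\def\df{\mathrm{df}}
\def\dv{\mathrm{div}\,}
\def\hb{\hat b}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{\Large Cook's Formula for All Groups in High-Dimensional Penalized Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The direct way to measure the influence of a group of observations is to delete it and refit. For a penalized estimator the outcome has no closed form, and there are exponentially many groups to try. We show that in high dimensions one formula covers all of them. Consider least squares with an arbitrary convex penalty and a Gaussian design of arbitrary covariance and dimension. Cook's classical expression, with each leverage replaced by $\df/n$, gives the influence of every group of at most $k$ observations simultaneously. On uncontaminated data whose cross-validation score is of the order of the noise variance, the relative error vanishes when $k\log(n/k)$ is small compared with both $\df$ and $n-\df$. In the proportional regime this covers every $k=o(n)$. No smoothness, strong convexity or sparsity is needed. In this range influence is additive, the most influential group is found by sorting the residuals, and its null behaviour is explicit. Already for ordinary least squares, the formula and the sorting rule both fail once $k\log(n/k)$ is large compared with $\df$. Our bound holds in finite samples and allows contaminated responses and covariates. We also obtain the change in the Lasso coefficients, and a group formula for logistic and other smooth losses under a strongly convex penalty.
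\end{abstract}

\noindent{\bf Keywords}: Cook's distance, degrees of freedom, group deletion, Lasso, masking and swamping, most influential subset.

\noindent{\bf Running Title}: Cook's Formula for All Groups.

\section{Introduction}

Regression with many covariates is usually carried out by penalized least squares. Having fitted such a model, an analyst wants to know whether a small part of the sample is responsible for the result. For ordinary least squares (OLS), exact deletion formulas answer this question for any given observation (Cook, 1977; Cook and Weisberg, 1982; Welsch, 1982). Groups are harder, because observations can hide or exaggerate each other's influence (Lawrance, 1995). These effects are known as masking and swamping.

Zhao et al.\ (2013) began the study of influence in high dimensions with a measure built on marginal correlations. Zhao, Liu, Niu and Leng (2016) extended it to multiple points by random group deletion. They chose marginal correlations because they saw little prospect of analysing deletion rigorously for the Lasso, even for one observation. The price is that their statistics do not involve the fitted model: on clean data they are asymptotically the squared standardized responses. Diagnostics that do use the Lasso fit were proposed by Rajaratnam et al.\ (2019).

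Deletion of one observation is now much better understood. Rahnama Rad and Maleki (2020) justified a leave-one-out approximation for smooth objectives when $p$ is proportional to $n$. Auddy et al.\ (2024) and Lin et al.\ (2026) treated classes of nonsmooth penalties, and Bellec (2025, 2026) treated general strongly convex penalties under Gaussian design. Cui (2026) found the limiting distribution of single-point influence for ridge-penalized M-estimators, and named the influence of subsets in high dimensions as an open problem.

Interest in subsets has grown since Broderick et al.\ (2020) found published conclusions that are reversed by removing very few observations. For OLS there are algorithms that search for such a subset or rule one out (Moitra and Rohatgi, 2023; Rubinstein and Hopkins, 2025a), and there are examples in which ranking observations individually fails (Hu et al., 2024; Konrad and Kuschnig, 2026). Beyond quadratic objectives, the guarantees we know of need smoothness and small groups. Zou et al.\ (2025) bound the error of a Newton step after $k$ deletions by $(k^3/n)^{1/2}$, up to logarithms, when $p$ is proportional to $n$. Rubinstein and Hopkins (2026) obtain sharp rates over all groups for logistic regression, when both $k$ and $p$ are small compared with $n^{1/2}$.

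This paper determines the influence of all groups at once, for every convex penalty. Let $r$ be the residual vector and let $h=\df/n$, where $\df$ is the degrees of freedom of the fit. For the Lasso, $\df$ is the number of selected variables. Our main theorem says that, simultaneously for all groups $S$ of size at most $k$,
\begin{equation}\label{informal}
\text{deleted residuals of }S\approx\frac{r_S}{1-h},\qquad
\text{Cook's measure of }S\approx\frac{h}{(1-h)^2}\sum_{i\in S}r_i^2 .
\end{equation}
On clean data with a cross-validation score of the order of the noise variance, the relative error is of order $[k\log(en/k)/\{\df\,(1-h)\}]^{1/2}$. The theorem applies to the Lasso, the group and fused Lasso, SLOPE, the nuclear norm and convex constraints, with no condition on $p$, on the covariance or on the true coefficient. Thus the degrees of freedom set the size of group below which observations do not interact. We show by example that this threshold is real.

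The proof rests on two facts. Deleting a group is the same as perturbing its responses (Craven and Wahba, 1979), and a rotation of the sample turns a fixed perturbation into a random one. Rotations underlie the derivation of generalized cross-validation by Golub et al.\ (1979). Bellec (2025) used them to show, for any convex penalty, that the diagonal entries of the Jacobian of the fit are close to $h$. A deletion, however, is a finite perturbation that crosses kinks of the penalty, and a Jacobian does not describe it. The new ingredient is an exponential inequality that compares a finite random increment of a nonsmooth map with its divergence at the starting point. It is strong enough to survive a union bound over all groups.

Section 2 reviews the deletion measures. Section 3 gives the main theorem, its consequences and its sharpness. Section 4 treats the Lasso coefficients and other losses, and Section 5 discusses the limits of the results. The proofs are in the Appendix.

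We write $\|\cdot\|$ for the Euclidean and spectral norms and $|S|$ for cardinality. For $S\subseteq\{1,\dots,n\}$, $v_S$ is the subvector and $X_S$ the submatrix of rows indexed by $S$. We pad $v_S$ with zeros when a vector in $\mR^n$ is needed. Columns are selected by writing $X_{\cdot A}$. The orthogonal projection on a subspace $V$ is $P_V$. Put
\[
\Lambda_k=k\log(en/k),
\]
which increases in $k$ on $[1,n]$ and bounds the logarithm of the number of groups of size at most $k$. The letters $c$ and $C$ denote positive constants that can change between lines. They are absolute in Section 3 and may depend on the constant $K$ in Section 4.

\section{Group Deletion, Masking and Swamping}

\subsection{Review of deletion measures}

Let $X$ have rows $\bX_1,\dots,\bX_n\in\mR^p$ and let $y\in\mR^n$. Given a convex penalty $g$, let $\hb$ and $\hb_{-S}$ be minimizers of
\[
L(b)=\tfrac12\|y-Xb\|^2+g(b)\qquad\text{and}\qquad L_{-S}(b)=L(b)-\tfrac12\|y_S-X_Sb\|^2,
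\]
respectively. The fitted vector $\mu(y)=X\hb$ is unique even if $\hb$ is not, and it is a 1-Lipschitz function of $y$. Define
\[
r=r(y)=y-\mu(y),\qquad \df=\sum_{i=1}^n\frac{\partial\mu_i}{\partial y_i}(y),\qquad h=\frac{\df}{n},\qquad \kappa=1-h .
\]
The divergence $\df$ exists for almost every $y$ and lies in $[0,n]$.

We measure the influence of $S$ in three ways:
\[
e_S=y_S-X_S\hb_{-S},\qquad D(S)=2\{L(\hb_{-S})-L(\hb)\},\qquad W(S)=2\{L_{-S}(\hb)-L_{-S}(\hb_{-S})\}.
\]
The vector $e_S$ holds the deleted residuals, and $e_S-r_S=X_S(\hb-\hb_{-S})$ is the change in the group's own fitted values. The quantity $D(S)$ is the likelihood displacement of Cook and Weisberg (1982) for the penalized objective. For OLS it equals $\|X(\hb-\hb_{-S})\|^2$, the numerator of Cook's distance, and $W(S)$ is the corresponding numerator of Welsch's distance.

\subsection{The effect of masking and swamping}

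For OLS with hat matrix $H$, the classical formulas are
\begin{equation}\label{ols}
e_S=(I-H_{SS})^{-1}r_S,\qquad D(S)=e_S^\top H_{SS}e_S,\qquad W(S)=r_S^\top\{(I-H_{SS})^{-1}-I\}r_S .
\end{equation}
If $H_{SS}$ were diagonal, the influence of a group would be the sum of the influences of its members. Masking and swamping come from the off-diagonal entries. Each such entry is small, but a search over all groups can select many that act in the same direction.

For a nonsmooth penalty there is a second source of interaction. Deleting some observations changes the active set, and hence the matrix that acts on the others. Even a single group is then not described by (\ref{ols}). Both sources have to be controlled for the worst group.

\section{A Deletion Formula for All Groups}

We make two assumptions.
\begin{itemize}
\item[(C1)] The data are $X=M+G$ and $y=X\beta+\zeta$ with $\zeta=\gamma+\sigma z$. The rows of $G$ are independent $N(0,\Sigma)$ vectors, $z\sim N(0,I_n)$ is independent of $G$, and $\sigma>0$. The matrix $M$, of rank less than $n$, and the vectors $\gamma$ and $\beta$ are fixed.
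\item[(C2)] The penalty $g:\mR^p\to(-\infty,\infty]$ is proper, closed and convex, and $L$ attains its minimum for every design and response.
\end{itemize}
The dimension $p$ is unrestricted and $\Sigma$ may be singular. The terms $M$ and $\gamma$ represent contamination of the covariates and of the responses, and $M$ can also hold fixed covariates such as an intercept. We call the data \emph{clean} when $M=0$ and $\gamma=0$. Attainment in (C2) holds, for instance, when $g$ is coercive, or polyhedral and bounded below.

Let $V$ be the span of $\zeta$ and the columns of $M$. Almost surely its dimension is $q=\mathrm{rank}(M)+1$. The leverage of a group in this subspace is
\[
\ell(S)=\max\{\|P_Vu\|:\ \|u\|=1,\ u\text{ supported on }S\}.
\]

Let $\mF_d$ be the class of 1-Lipschitz gradients of convex functions on $\mR^d$. Both $\mu$ and $r$ belong to $\mF_n$. The following lemma is the analytic core of the paper.

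\begin{lemma}\label{stein}
Let $F\in\mF_d$, let $z$ and $\xi$ be independent $N(0,I_d)$ vectors, and let $|\theta|\le1/2$.
\begin{itemize}
\item[(a)] $E\exp\big[\theta\{\dv F(z)-\ip{z}{F(z)}\}-\theta^2\{\dv F(z)+\|F(z)\|^2/2\}\big]\le1$.
\item[(b)] For $0<s\le1$, put $\Delta=F(z+s\xi)-F(z)$ and $Q=\ip{\xi}{\Delta}/s\ge0$. Then
\[
E\exp\big[\theta\{\dv F(z)-Q+\ip{z}{\Delta}\}-\theta^2\{\dv F(z)+Q\}\big]\le1 .
\]
\end{itemize}
\end{lemma}

Part (a) follows from the Gaussian change of variables formula (Ramer, 1974). It is an exponential counterpart of the second order Stein formula of Bellec and Zhang (2021). Part (b) says that the difference quotient $Q$ is close to the divergence at the starting point. The bound does not deteriorate as $s$ decreases, although the Jacobian of $F$ may be discontinuous. It implies that the fit responds to every sparse perturbation like multiplication by $h$.

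\begin{proposition}\label{rip}
Assume (C1) and (C2), and let $x\ge1$. With probability at least $1-Ce^{-x}$, for every nonempty $S$ and every $u\in\mR^n$ supported on $S$,
\[
\big\|\{\mu(y+u)-\mu(y)\}_S-hu_S\big\|\le C\{(h\kappa)^{1/2}\delta+\delta^2\}\|u\|+2\sigma e^{-2n},
\]
where $\delta=\{(\Lambda_{|S|}+q\log n+x)/n\}^{1/2}+\ell(S)+\|u\|/(\sigma n^{1/2})$.
\end{proposition}

When $\mu$ is linear, this is the familiar restricted isometry property of a randomly rotated matrix. Proposition \ref{rip} shows that the property persists for every convex penalty, with the realized degrees of freedom as the constant.

To state the main theorem, put $R_S=\max(\|r_S\|,\sigma e^{-n})$ and
\[
\delta_S=\Big(\frac{\Lambda_{|S|}+q\log n+x}{n}\Big)^{1/2}+\ell(S)+\frac{R_S}{\kappa\sigma n^{1/2}},\qquad
\epsilon_S=(h\kappa)^{1/2}\delta_S+\delta_S^2 .
\]
We set $\delta_S=\infty$ when $\kappa=0$.

\begin{theorem}\label{main}
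Assume (C1) and (C2), and let $x\ge1$. With probability at least $1-Ce^{-x}$, for every nonempty $S$ with $\delta_S^2\le c\kappa$ and every choice of the minimizers,
\begin{align*}
\Big\|X_S(\hb-\hb_{-S})-\frac h\kappa\,r_S\Big\|=\Big\|e_S-\frac{r_S}{\kappa}\Big\|&\le C\epsilon_S\frac{R_S}{\kappa^2},\\
\Big|D(S)-\frac{h}{\kappa^2}\|r_S\|^2\Big|\le C\epsilon_S\frac{R_S^2}{\kappa^3},\qquad
\Big|W(S)-\frac{h}{\kappa}\|r_S\|^2\Big|&\le C\epsilon_S\frac{R_S^2}{\kappa^2}.
\end{align*}
\end{theorem}

Unless $r_S$ is exponentially small, all three approximations have relative error $C\epsilon_S/(h\kappa)$. This is of order $\delta_S/(h\kappa)^{1/2}$ whenever the latter is small. The bound therefore remains informative for sparse fits, where $h$ tends to zero. The failure probability is exponentially small, so the penalty may be chosen from the data among $N$ fixed candidates, at the cost of replacing $x$ by $x+\log N$. The same applies to $(M,\gamma)$.

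\subsection{The most influential group}

We now let $n\to\infty$, with $p$, $\Sigma$, $\beta$, $\sigma$, $g$ and $k$ all allowed to depend on $n$. Let $\hat\tau^2=\|r\|^2/(n\kappa^2)$ be the generalized cross-validation score, and let $S^*$ index the $k$ largest values of $|r_i|$.
\begin{itemize}
\item[(C3)] The data are clean, and $(1+\hat\tau^2/\sigma^2)\Lambda_k/(nh\kappa)\to0$ in probability.
\end{itemize}
If $\hat\tau/\sigma$ is bounded, (C3) asks that $\Lambda_k$ be small compared with $\min(\df,n-\df)$. If $h$ also stays away from 0 and 1, it reduces to $k=o(n)$. For the Lasso in the proportional regime, conditions that ensure this behaviour of $\hat\tau$ and $h$ are given by Miolane and Montanari (2021) and Celentano et al.\ (2023).

\begin{theorem}\label{sort}
Under (C1)--(C3), the following hold.
\begin{itemize}
\item[(i)] Uniformly over $1\le|S|\le k$,
\[
D(S)=\{1+o_p(1)\}\frac{h}{\kappa^2}\|r_S\|^2=\{1+o_p(1)\}\sum_{i\in S}D(\{i\}).
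\]
The same holds for $W$, with $h/\kappa$ in place of $h/\kappa^2$.
\item[(ii)] $D(S^*)=\{1-o_p(1)\}\max_{|S|\le k}D(S)$, and likewise for $W$.
\item[(iii)] $D(\{i\})/(h\hat\tau^2)\to_d\chi^2(1)$ for each $i$, and $\max_{|S|\le k}D(S)=\{2+o_p(1)\}h\hat\tau^2k\log(n/k)$.
\end{itemize}
\end{theorem}

Thus one fit and one sort replace $\binom nk$ refits. Part (iii) recovers the $\chi^2(1)$ limit of Zhao et al.\ (2013, 2016), now for a measure of influence on the fitted model. It also says how influential the worst group in a clean sample will be, which is the benchmark needed before calling a group unusual.

The requirement that $\Lambda_k$ be small compared with $\df$ is not an artefact of the proof.

\begin{proposition}\label{sharp}
Suppose that the data are clean, $g=0$ and $\Sigma$ is nonsingular, so that $\df=p$. If $p\le n/2$, $k=o(n)$ and $\Lambda_k/p\to\infty$, then in probability
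\[
\frac{\max_{|S|=k}W(S)}{(h/\kappa)\|r_{S^*}\|^2}\to\infty\qquad\text{and}\qquad\frac{\max_{|S|=k}W(S)}{W(S^*)}\to\infty .
\]
\end{proposition}

Beyond the threshold, then, even a clean sample contains a group whose joint influence far exceeds what its residuals suggest. High dimension postpones this effect to larger groups.

\subsection{Contaminated data}

The term $\ell(S)$ identifies the groups for which contamination can break the formula. We describe two cases.

Suppose first that only responses are contaminated, as in the mean shift model. Then $q=1$ and $\ell(S)=\|\zeta_S\|/\|\zeta\|$, whatever the number of outliers. Theorem \ref{main} covers groups made of outliers, provided that they carry a small share of the total noise and $\|r_S\|$ is small compared with $\kappa\sigma n^{1/2}$. To the accuracy of the theorem, their members do not mask each other.

Suppose next that $M$ and $\gamma$ vanish outside a set $B$ of rows and are arbitrary on $B$. Then $q\le|B|+1$, and for $S$ disjoint from $B$ we have $\ell(S)\le\|z_S\|/\|z_{B^c}\|$. Neither bound depends on the size of the contamination. Moreover, rotations of the rows in $B^c$ preserve the law of the data, so $r_{B^c}$ is spherically distributed. To the accuracy of the theorem, the outliers therefore act on the influence of good points only through the two scalars $h$ and $\|r_{B^c}\|$.

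Some term like $\ell(S)$ is unavoidable. If an unpenalized covariate is the indicator of $S$, then $\ell(S)=1$ and $e_S$ is not even determined.

\section{The Lasso and Other Losses}

\subsection{The Lasso coefficients}

For the Lasso we can describe the whole vector $\hb-\hb_{-S}$. Let $g(b)=\lambda\|b\|_1$ with $\lambda>0$, and let $\mA$ be the support of $\hb$. When $X$ has a density, almost surely the solution is unique, $X_{\cdot\mA}$ has full column rank and $\df=|\mA|$ (Tibshirani and Taylor, 2012; Tibshirani, 2013). Define vectors in $\mR^p$, equal to zero outside $\mA$, by
\[
\phi_i=\kappa^{-1}(X_{\cdot\mA}^\top X_{\cdot\mA})^{-1}\bX_{i,\mA}\,r_i,\qquad \phi_S=\sum_{i\in S}\phi_i .
\]
The vector $\phi_i$ is the rescaled influence function of Rubinstein and Hopkins (2025b), computed on the active set with the common leverage $h$. Write $d_n=E(\df)$ and $l_n=\log\{e\max(n,p)/k\}$.
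\begin{itemize}
\item[(C4)] The data are clean. For a constant $K\ge1$, the eigenvalues of $\Sigma$ lie in $[1/K,K]$, $\max_j|\beta_j|\le K\sigma$ and $d_n\log(ep/d_n)\le Kn$. With probability tending to one, $d_n/K\le\df\le Kd_n$, $\kappa\ge1/K$ and $\hat\tau\le K\sigma$. Finally, $k\le n$ and $kl_n^3=o(d_n)$.
\end{itemize}
If $p$ and $d_n$ are of order $n$, the last requirement is again $k=o(n)$.

\begin{theorem}\label{lasso}
For the Lasso under (C1) and (C4), the following hold.
\begin{itemize}
\item[(i)] Uniformly over $1\le|S|\le k$,
\[
\|\hb-\hb_{-S}-\phi_S\|=o_p(1)\|\phi_S\|,\qquad \|X(\hb-\hb_{-S})\|^2=\{1+o_p(1)\}\frac{h}{\kappa^2}\|r_S\|^2 .
\]
\item[(ii)] Let $\bX_0\sim N(0,\Sigma)$ be independent of the data, and let $S_0$ index the $k$ largest values of $\bX_0^\top\phi_i$. Then
\[
\bX_0^\top(\hb-\hb_{-S_0})=\{1-o_p(1)\}\max_{|S|=k}\bX_0^\top(\hb-\hb_{-S}).
\]
\end{itemize}
\end{theorem}

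Part (i) is the comparison of Lasso estimates that Zhao et al.\ (2016) considered out of reach, here for all groups. It does not require the active set to stay the same. Part (ii) solves asymptotically the most influential subset problem for a Lasso prediction.

\subsection{Other losses}

Rotations are not available for a general loss, but Lemma \ref{stein} can be applied in the space of coefficients. In this subsection $L(b)=\sum_i\rho(y_i,\bX_i^\top b)+g(b)$, and $L_{-S}$ omits the terms with $i\in S$. The scores are $\psi_i=-\rho'(y_i,\bX_i^\top\hb)$, where the derivative is in the second argument.
\begin{itemize}
\item[(C5)] The pairs $(\bX_i,y_i)$ are independent, $\bX_i\sim N(0,\Sigma)$ with $\Sigma$ nonsingular, and $y_i$ depends on $\bX_i$ only through $\bX_i^\top\beta$. For a constant $K\ge1$, $p\le Kn$, the function $\rho(y,\cdot)$ is convex, and its derivative is bounded by $K$ and $K$-Lipschitz. The function $g(b)-nb^\top\Sigma b/(2K)$ is proper, closed and convex.
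\end{itemize}
This includes the logistic and Huber losses, with any convex penalty added to a ridge term when $\Sigma$ has bounded spectrum.

\begin{theorem}\label{glm}
Under (C5), with probability at least $1-C/n$ there is a number $\hat v\in[0,C]$ such that, for every $S$,
\[
\|X_S(\hb-\hb_{-S})-\hat v\,\psi_S\|\le C\Big(\frac{|S|\log n}{n}\Big)^{1/2}\|\psi_S\|+Cn^{-5}.
\]
\end{theorem}

For singletons this is the leave-one-out correction studied by Bellec (2025), who identifies the constant with a trace. Theorem \ref{glm} shows that the same constant serves all groups of size $o(n/\log n)$. It can be estimated by deleting one observation with a large score.

\section{Discussion}

For a Gaussian design, a convex penalized least squares fit has no hidden group structure until $k\log(n/k)$ reaches the order of $\df$ or of $n-\df$. Below that size, and away from the contaminated subspace, the residuals and the degrees of freedom determine the influence of every group.

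The results have limits. The Gaussian assumption is used throughout, and designs with unequal leverages would need a different formula. The theorems are probability statements under a model, so they do not certify a particular data set. We do not determine the largest influence when $k$ is proportional to $n$. For general losses we need strong convexity and lose a logarithm, and we do not know whether either is necessary. The constants are not optimized, and we have not studied the accuracy at small sample sizes numerically.

\section*{References}
{\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}\setlength{\parsep}{1pt}}
\item Auddy, A., Zou, H., Rahnama Rad, K. and Maleki, A. (2024). Approximate leave-one-out cross validation for regression with $\ell_1$ regularizers. arXiv:2310.17629.
\item Bellec, P. C. (2025). Simultaneous analysis of approximate leave-one-out cross-validation and mean-field inference I. arXiv:2501.02624.
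\item Bellec, P. C. (2026). Simultaneous analysis of approximate leave-one-out cross-validation and mean-field inference II: General convex penalties. arXiv:2611.21877.
\item Bellec, P. C. and Zhang, C.-H. (2021). Second-order Stein: SURE for SURE and other applications in high-dimensional inference. \emph{Ann. Statist.}, 49, 1864--1903.
\item Broderick, T., Giordano, R. and Meager, R. (2020). An automatic finite-sample robustness metric. arXiv:2011.14999.
\item Celentano, M., Montanari, A. and Wei, Y. (2023). The Lasso with general Gaussian designs with applications to hypothesis testing. \emph{Ann. Statist.}, 51, 2194--2220.
\item Cook, R. D. (1977). Detection of influential observation in linear regression. \emph{Technometrics}, 19, 15--18.
\item Cook, R. D. and Weisberg, S. (1982). \emph{Residuals and Influence in Regression}. Chapman and Hall.
\item Craven, P. and Wahba, G. (1979). Smoothing noisy data with spline functions. \emph{Numer. Math.}, 31, 377--403.
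\item Cui, H. (2026). Influence diagnostics in high-dimensional M-estimation: Precise asymptotics. arXiv:2607.09250.
\item Davidson, K. R. and Szarek, S. J. (2001). Local operator theory, random matrices and Banach spaces. In \emph{Handbook of the Geometry of Banach Spaces}, Vol.\ 1. North-Holland.
\item Golub, G. H., Heath, M. and Wahba, G. (1979). Generalized cross-validation as a method for choosing a good ridge parameter. \emph{Technometrics}, 21, 215--223.
\item Hu, Y., Hu, P., Zhao, H. and Ma, J. (2024). Most influential subset selection: Challenges, promises, and beyond. \emph{NeurIPS}.
\item Konrad, L. D. and Kuschnig, N. (2026). Finding most influential sets. arXiv:2606.05919.
\item Lawrance, A. J. (1995). Deletion influence and masking in regression. \emph{J. R. Statist. Soc. B}, 57, 181--189.
\item Lin, H., Liu, S., Maleki, A., Mirrokni, V., Shang, C., Woodruff, D. P., Yang, H. and Zhang, W. (2026). On the accuracy of approximate leave-one-out with blockwise nonsmooth regularization in high-dimensions. arXiv:2610.27502.
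\item Miolane, L. and Montanari, A. (2021). The distribution of the Lasso: Uniform control over sparse balls and adaptive parameter tuning. \emph{Ann. Statist.}, 49, 2313--2335.
\item Moitra, A. and Rohatgi, D. (2023). Provably auditing ordinary least squares in low dimensions. \emph{ICLR}.
\item Pisier, G. (1986). Probabilistic methods in the geometry of Banach spaces. In \emph{Probability and Analysis}, Lecture Notes in Math.\ 1206. Springer.
\item Rahnama Rad, K. and Maleki, A. (2020). A scalable estimate of the out-of-sample prediction error via approximate leave-one-out cross-validation. \emph{J. R. Statist. Soc. B}, 82, 965--996.
\item Rajaratnam, B., Roberts, S., Sparks, D. and Yu, H. (2019). Influence diagnostics for high-dimensional lasso regression. \emph{J. Comput. Graph. Statist.}, 28, 877--890.
\item Ramer, R. (1974). On nonlinear transformations of Gaussian measures. \emph{J. Funct. Anal.}, 15, 166--187.
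\item Rubinstein, I. and Hopkins, S. B. (2025a). Robustness auditing for linear regression: To singularity and beyond. \emph{ICLR}.
\item Rubinstein, I. and Hopkins, S. B. (2025b). Rescaled influence functions: Accurate data attribution in high dimension. \emph{NeurIPS}.
\item Rubinstein, I. and Hopkins, S. B. (2026). On the accuracy of Newton step and influence function data attributions. \emph{ICML}. arXiv:2512.12572.
\item Tibshirani, R. J. (2013). The lasso problem and uniqueness. \emph{Electron. J. Statist.}, 7, 1456--1490.
\item Tibshirani, R. J. and Taylor, J. (2012). Degrees of freedom in lasso problems. \emph{Ann. Statist.}, 40, 1198--1232.
\item Welsch, R. E. (1982). Influence functions and regression diagnostics. In \emph{Modern Data Analysis}. Academic Press.
\item Zhao, J., Leng, C., Li, L. and Wang, H. (2013). High-dimensional influence measure. \emph{Ann. Statist.}, 41, 2639--2667.
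\item Zhao, J., Liu, C., Niu, L. and Leng, C. (2016). Multiple influential point detection in high-dimensional spaces. arXiv:1609.03320.
\item Zou, H., Auddy, A., Kwon, Y., Rahnama Rad, K. and Maleki, A. (2025). Certified data removal under high-dimensional settings. arXiv:2505.07640.
\end{list}}

\section*{Appendix}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

We first record some standard facts. Every $F\in\mF_d$ has almost everywhere a symmetric Jacobian with eigenvalues in $[0,1]$, and satisfies
\begin{equation}\label{firm}
\|F(v)-F(v')\|^2\le\ip{v-v'}{F(v)-F(v')} .
\end{equation}
Under (C2), the optimality condition $X^\top r\in\partial g(\hb)$ and the monotonicity of $\partial g$ show that $\mu$ is single valued and satisfies (\ref{firm}). The minimum $m(y)$ of $L$ is convex in $y$ with gradient $r(y)$, and $\|y\|^2/2-m(y)$ is convex with gradient $\mu(y)$. Hence $\mu,r\in\mF_n$.

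If $\Gamma$ is an $a\times b$ standard Gaussian matrix, then with probability at least $1-2e^{-x}$,
\begin{equation}\label{sv}
\big|\|\Gamma v\|-a^{1/2}\big|\le b^{1/2}+(2x)^{1/2}\quad\text{for all unit vectors }v
\end{equation}
(Davidson and Szarek, 2001, Theorem II.13).

\subsection*{Proof of Lemma \ref{stein}}

(a) The map $z\mapsto z+\theta F(z)$ is a bi-Lipschitz bijection of $\mR^d$. Let $J$ be the Jacobian of $F$. Changing variables in the integral of the Gaussian density gives
\[
E\big[\det\{I+\theta J(z)\}\exp\{-\theta\ip{z}{F(z)}-\theta^2\|F(z)\|^2/2\}\big]=1 .
\]
Since $\log(1+t)\ge t-t^2$ for $|t|\le1/2$ and $\mathrm{tr}(J^2)\le\mathrm{tr}(J)$, the logarithm of the determinant is at least $(\theta-\theta^2)\dv F(z)$.

(b) Put $z'=z+s\xi$, $\eta=(sz-\xi)/(1+s^2)^{1/2}$ and $\omega=s/(1+s^2)^{1/2}$. Then $\eta$ is standard normal and independent of $z'$, and $z=z'/(1+s^2)+\omega\eta$. Given $z'$, the map $\eta\mapsto\{F(z)-F(z')\}/\omega=-\Delta/\omega$ belongs to $\mF_d$. Its divergence is $\dv F(z)$, and its inner product with $\eta$ is $Q-\ip{z}{\Delta}$. By (\ref{firm}),
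\begin{equation}\label{delta}
\|\Delta\|^2\le s^2Q,
\end{equation}
so its squared norm is at most $(1+s^2)Q\le2Q$. Now apply (a) conditionally on $z'$. $\blacksquare$

\subsection*{Proof of Proposition \ref{rip}}

{\bf Part I.} We treat one perturbation. Fix $S$ of size $k$, a unit vector $u$ supported on $S$, a length $t\in(0,\sigma n^{1/2}]$ and $x\ge1$. Put
\[
\delta=\{(k+q\log n+x)/n\}^{1/2}+\ell(S)+t/(\sigma n^{1/2}).
\]
We show that, with probability at least $1-C\log(en)e^{-x}$,
\begin{equation}\label{one}
\big\|\{\mu(y+tu)-\mu(y)\}_S-htu_S\big\|\le C\{(h\kappa)^{1/2}\delta+\delta^2\}t .
\end{equation}
The left side is at most $2t$, so there is nothing to prove unless $\delta$ is small. We may thus assume that $n$ is large and $k,q,x\le n/8$, and work on the event $\ell(S)\le1/2$, which depends only on $z$. For a unit vector $w$, let
\[
a(w)=\ip{w}{\mu(y+tw)-\mu(y)}/t\in[0,1].
\]

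{\it Step 1. We replace $u$ by a random direction.} Condition on $z$, and let $O$ be an orthogonal matrix that fixes $V$ pointwise. Replacing $G$ by $OG$ preserves the conditional law of $G$ and replaces $(X,y)$ by $(OX,Oy)$. It leaves $h$ unchanged and turns $\mu(y+v)-\mu(y)$ into $O\{\mu(y+O^\top v)-\mu(y)\}$. Taking $O$ Haar distributed among such matrices, we see that $(z,h,a(u))$ has the same law as $(z,h,a(w))$, where
\[
w=P_Vu+(1-l^2)^{1/2}\vartheta,\qquad l=\|P_Vu\|\le\ell(S),
\]
and $\vartheta$ is uniform on the unit sphere of $V^\perp$ given $(G,z)$.

{\it Step 2. We compare this direction with a Gaussian vector.} Draw $(\eta_1,\eta_2)$, independently of $\vartheta$, uniformly from the ball of radius $n^{-1/2}$ in $V\times\mR$. Set $\xi=n^{1/2}w+\eta_1+\eta_2\vartheta$. We claim that, given $(G,z)$, the density of $\xi$ with respect to $N(0,I_n)$ is at most $e^{U}$, where
\[
U=C(nl^2+q\log n).
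\]

Under both laws, the direction of $P_{V^\perp}\xi$ is uniform and independent of the pair $(P_V\xi,\|P_{V^\perp}\xi\|)$. It therefore suffices to compare the densities of this pair. Under our construction its density is at most $n^{q+1}$. Under $N(0,I_n)$ it is the product of two factors. The first is a $q$-dimensional normal density, which on the support of our construction is at least $(2\pi)^{-q/2}\exp(-nl^2-1)$.

The second is the density of a $\chi$ variable with $n-q$ degrees of freedom, whose mode is $\varrho_0=(n-q-1)^{1/2}$. The second derivative of its logarithm is at most $-1$ everywhere and at least $-5$ on $[\varrho_0/2,\infty)$. Hence this density is at least $(2\pi)^{-1/2}\exp\{-5(\varrho-\varrho_0)^2/2\}$ for $\varrho\ge\varrho_0/2$. We evaluate it at $\varrho=\{n(1-l^2)\}^{1/2}+\eta_2\ge\varrho_0/2$, where $(\varrho-\varrho_0)^2\le2|nl^2-q-1|+2$. This proves the claim.

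{\it Step 3. We bound the component along $u$.} Given $G$, apply Lemma \ref{stein}(b) to $F(z)=\mu(X\beta+\gamma+\sigma z)/\sigma$ with $s=t/(\sigma n^{1/2})$. Note that $\dv F(z)=\df$. Let $Z_\theta$ be the exponent in that lemma. By Step 2, and because $U$ depends only on $z$,
\[
P(Z_\theta>x+U)\le E_0\{e^{U}1(Z_\theta>x+U)\}\le e^{-x}E_0e^{Z_\theta}\le e^{-x},
\]
where under $E_0$ the vector $\xi$ is standard normal and independent of $(G,z)$. Use this for $\theta=\pm2^{-j}$, $1\le j\le\lceil\log_2n\rceil+1$. Write $x'=x+U$. By (\ref{delta}), with probability at least $1-C\log(en)e^{-x}$, for all the positive values of $\theta$,
\[
|\df-Q|\le s\|z\|Q^{1/2}+\theta(\df+Q)+x'/\theta .
\]

We have $\df+Q\le n+\|\xi\|^2\le5n$. If $\df+Q\ge4x'$, one of these values of $\theta$ lies between $\theta^*/2$ and $\theta^*=\{x'/(\df+Q)\}^{1/2}$. Using it and dividing by $\df^{1/2}+Q^{1/2}$ gives
\[
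|\df^{1/2}-Q^{1/2}|\le s\|z\|+3x'^{1/2}.
\]
The same inequality is trivial if $\df+Q<4x'$. Also $\|z\|\le2n^{1/2}$ with probability at least $1-e^{-x}$.

Let $f(v)=\ip{v}{\mu(y+v)-\mu(y)}$, so that $Q=nf(t\xi/n^{1/2})/t^2$ and $a(w)=f(tw)/t^2$. Since $|f(v)-f(v')|\le(\|v\|+\|v'\|)\|v-v'\|$ and $\|\xi/n^{1/2}-w\|\le1/n$, we get $|Q-na(w)|\le3$. By Step 1, with $a=a(u)$, we conclude that $|a^{1/2}-h^{1/2}|\le C\delta$ with the stated probability.

The same argument with $r$ in place of $\mu$ gives $|(1-a)^{1/2}-\kappa^{1/2}|\le C\delta$. As $\min(h,\kappa)\le2h\kappa$, these two bounds imply
\begin{equation}\label{radial}
|a-h|\le C\{(h\kappa)^{1/2}\delta+\delta^2\},\qquad \{a(1-a)\}^{1/2}\le C\{(h\kappa)^{1/2}+\delta\}.
\end{equation}

{\it Step 4. We bound the component orthogonal to $u$.} Let $\Xi=\mu(y+tu)-\mu(y)-atu$. Then $\Xi\perp u$, and $\|\Xi\|^2\le a(1-a)t^2$ by (\ref{firm}). Put $V'=V+\mathrm{span}(u)$ and write $\Xi=\Xi'+\Xi''$ with $\Xi'\in V'$ and $\Xi''\perp V'$.

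Apply the invariance of Step 1 to the matrices that fix $V'$ pointwise. It shows that, given $z$ and $\|\Xi''\|$, the direction of $\Xi''$ is uniform in the orthogonal complement of $V'$, which has dimension at least $n/2$. Hence $\|\Xi''_S\|\le C\{(k+x)/n\}^{1/2}\|\Xi\|$ with probability at least $1-Ce^{-x}$.

Next, $\Xi'\perp u$, so the vector $v=\Xi'_S$ is supported on $S$ and orthogonal to $u$. For such a vector,
\[
\|P_{V'}v\|^2=\|P_Vv\|^2+\frac{\ip{v}{P_Vu}^2}{1-l^2}\le\frac{\|P_Vv\|^2}{1-l^2}\le4\ell(S)^2\|v\|^2 .
\]
Since $\|v\|^2=\ip{P_{V'}v}{\Xi'}$, we obtain $\|\Xi'_S\|\le2\ell(S)\|\Xi\|$. Altogether $\|\Xi_S\|\le C\delta\{a(1-a)\}^{1/2}t$, and (\ref{one}) follows from (\ref{radial}).

{\bf Part II.} We pass to all perturbations. For each $S$ of size $k$, take a $(k/n)$-net of the unit vectors supported on $S$, with at most $(3n/k)^k\le e^{2\Lambda_k}$ points. Take the lengths $t_j=\sigma e^{-2n}(1+1/n)^j$, $j\ge0$, that do not exceed $\sigma n^{1/2}$. There are at most $Cn^2$ of them. Apply (\ref{one}) to all these choices, with $x+8\Lambda_k$ in place of $x$. Since $\Lambda_k\ge\log(en)$, the total failure probability is at most
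\[
\sum_{k=1}^nCn^2\log(en)\,e^{3\Lambda_k}e^{-x-8\Lambda_k}\le Ce^{-x}.
\]

Now let $u$ be supported on $S$, and let $\delta$ be as in the proposition. If $\sigma e^{-2n}\le\|u\|\le\sigma n^{1/2}$, there is a net point $u_0$ and a length $t_j\le\|u\|$ with $\|u-t_ju_0\|\le2(k/n)\|u\|\le2\delta^2\|u\|$. The left side of the claimed inequality is 2-Lipschitz in $u$, so the claim follows. For the remaining $u$ it follows from the trivial bound $2\|u\|$. $\blacksquare$

\subsection*{Proof of Theorem \ref{main}}

Work on the event of Proposition \ref{rip}, fix $S$, and put $T=2R_S/\kappa$. Note that $\sigma e^{-2n}\le\delta_S^2T$. Thus, for $v$ supported on $S$ with $\|v\|\le T$,
\begin{equation}\label{lin}
\|r(y+v)_S-r_S-\kappa v_S\|\le\eta T,\qquad\eta=C\epsilon_S .
\end{equation}
If the constant $c$ in the theorem is small enough, then $\eta\le\kappa/4$.

Let $u=-e_S$. The objective for the response $y+u$ is at least $L_{-S}$, with equality at $\hb_{-S}$. Hence $\hb_{-S}$ minimizes it, and
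\begin{equation}\label{impute}
\mu(y+u)=X\hb_{-S},\qquad r(y+u)_S=0,\qquad m(y+u)=L_{-S}(\hb_{-S}).
\end{equation}

Suppose that $\|u\|>T$ and let $v=Tu/\|u\|$. The monotonicity of $r$ and (\ref{impute}) give $\ip{r(y+v)}{v}\le0$. But (\ref{lin}) gives $\ip{r(y+v)}{v}\ge-R_ST+(\kappa-\eta)T^2>0$. So $\|u\|\le T$, and (\ref{lin}) at $v=u$ yields $\|r_S-\kappa e_S\|\le\eta T$. This is the first assertion. It also gives
\begin{equation}\label{sq}
\big|\|e_S\|^2-\|r_S\|^2/\kappa^2\big|\le2\eta T^2/\kappa .
\end{equation}

Since $\nabla m=r$, it follows from (\ref{lin}) and (\ref{impute}) that
\[
2\{m(y)-m(y+u)\}=2\int_0^1\ip{r(y+u)-r(y+tu)}{u}\,dt=\kappa\|e_S\|^2+O(\eta T^2).
\]
By the definitions,
\[
D(S)=\|e_S\|^2-2\{m(y)-m(y+u)\},\qquad W(S)=2\{m(y)-m(y+u)\}-\|r_S\|^2 .
\]
Substituting (\ref{sq}) gives the other two assertions. $\blacksquare$

\subsection*{Proof of Theorem \ref{sort}}

Take $x=\log n$. By (C3), $k=o(n)$, and $n\kappa\ge8x$ with probability tending to one. Apply Lemma \ref{stein}(a) with $\theta=1/2$ to $F(z)=r/\sigma$, whose divergence is $n\kappa$. With probability tending to one, $\|z\|\le2n^{1/2}$ and
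\[
n\kappa/8\le n\kappa/4-x\le n^{1/2}\|F\|+\|F\|^2/8 .
\]
Considering separately $\|F\|\le n^{1/2}$ and $\|F\|>n^{1/2}$, we obtain
\begin{equation}\label{rlow}
\|r\|\ge\sigma\kappa n^{1/2}/9 .
\end{equation}

For clean data the law of $(X,y)$ is invariant under all rotations of $\mR^n$. So $r/\|r\|$, like $z/\|z\|$, is uniform on the sphere. With probability tending to one, a uniform unit vector $\vartheta$ satisfies
\begin{equation}\label{top}
\max_{|S|\le k}\|\vartheta_S\|^2\le C\Lambda_k/n,\qquad\min_i|\vartheta_i|\ge n^{-2}.
\end{equation}
By (\ref{rlow}) and (\ref{top}), $R_S=\|r_S\|$ for all nonempty $S$. Since $q=1$ and $\ell(S)=\|z_S\|/\|z\|$,
\[
\max_{|S|\le k}\delta_S\le C(1+\hat\tau/\sigma)(\Lambda_k/n)^{1/2}=o_p\{(h\kappa)^{1/2}\}.
\]
Theorem \ref{main} now gives (i), and (ii) follows from (i).

By (i), $D(S)/(h\hat\tau^2)=\{1+o_p(1)\}n\|r_S\|^2/\|r\|^2$. Represent $r/\|r\|$ as a normalized Gaussian vector. Part (iii) follows because, for $k=o(n)$, the sum of the $k$ largest of $n$ independent $\chi^2(1)$ variables is $\{2+o_p(1)\}k\log(n/k)$. $\blacksquare$

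\subsection*{Proof of Proposition \ref{sharp}}

The next lemma is also used for Theorem \ref{lasso}.

\begin{lemma}\label{rot}
(a) Let $\Pi$ be a random orthogonal projection on $\mR^n$ whose law is invariant under rotations, and let $d$ be its rank. Fix $S$ of size $k$ and $x\ge1$. With probability at least $1-Ce^{-x}$, all unit vectors $u$ supported on $S$ satisfy
\[
\big|\|\Pi u\|-(d/n)^{1/2}\big|\le C\{(k+x)/n\}^{1/2}.
\]
(b) Let $(v,w)$ be a uniformly distributed orthonormal pair and let $k=o(n)$. With probability tending to one, some $S$ of size $k$ has $\sum_{i\in S}v_iw_i\ge c\Lambda_k/n$.
\end{lemma}

For (a), condition on $d$. We may replace $\Pi$ by a fixed projection $\Pi_0$, and the coordinate subspace by the range of an $n\times k$ Gaussian matrix $\Gamma$. Then apply (\ref{sv}) to the numerator and denominator of $\|\Pi_0\Gamma v\|/\|\Gamma v\|$.

For (b), obtain $(v,w)$ by orthonormalizing two Gaussian vectors. The number of indices at which both exceed $\{\log(n/k)\}^{1/2}/2$ is binomial. For large $n$ its mean is at least $(nk)^{1/2}$, so it exceeds $k$ with probability tending to one. Orthonormalization shifts the coordinates by $o_p(1)$ uniformly and multiplies them by $\{1+o_p(1)\}n^{-1/2}$. This proves the lemma.

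We turn to the proposition. Let $v$ be the first column of $X$, normalized, and let $w=r/\|r\|$. These form a uniformly distributed orthonormal pair. For the group given by Lemma \ref{rot}(b), formula (\ref{ols}) yields
\[
W(S)\ge r_S^\top H_{SS}r_S\ge\ip{v_S}{r_S}^2\ge c\|r\|^2\Lambda_k^2/n^2 .
\]
By (\ref{top}), $(h/\kappa)\|r_{S^*}\|^2\le Cp\|r\|^2\Lambda_k/n^2$. This proves the first limit.

By Lemma \ref{rot}(a) and a union bound, $\|H_{SS}\|\le3/4$ for all $|S|=k$ with probability tending to one. Then $W(S^*)\le4\|Hr_{S^*}\|^2$. Given $r$, the matrix $H$ is a uniformly distributed projection of rank $p$ within the orthogonal complement of $r$. So $E(\|Hr_{S^*}\|^2\mid r)\le p\|r_{S^*}\|^2/(n-1)$, and the second limit follows. $\blacksquare$

\subsection*{Proof of Theorem \ref{lasso}}

Condition (C4) implies (C3). The statements below hold with probability tending to one, uniformly over $1\le|S|\le k$. By Theorem \ref{main} and the proof of Theorem \ref{sort},
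\begin{equation}\label{known}
\|\kappa e_S-r_S\|=o_p(h)\|r_S\|,\qquad\|e_S\|^2\le C\sigma^2kl_n,\qquad\|r\|\ge\sigma n^{1/2}/(9K).
\end{equation}
Choose $\eta\to0$ so slowly that $kl_n^3/\eta^2=o(d_n)$, and put $w=\eta\sigma(n/l_n)^{1/2}$. Steps 1 and 2 show that few variables can enter the model. Related approximate-support arguments appear in Miolane and Montanari (2021) and Auddy et al.\ (2024).

{\it Step 1. Few inactive variables are near the threshold.} Let $N=\{j\notin\mA:|\ip{X_{\cdot j}}{r}|\ge\lambda-w\}$. Let $r^{(j)}$ be the Lasso residual computed without column $j$, and put $Y_j=\ip{X_{\cdot j}}{r^{(j)}}$. If $j\notin\mA$, then $r^{(j)}=r$ and $|Y_j|\le\lambda$. In particular, $|Y_j|>\lambda$ implies $j\in\mA$.

Given $y$ and the other columns, the entries of $X_{\cdot j}$ are independent normal variables with variance $\{(\Sigma^{-1})_{jj}+\beta_j^2/\sigma^2\}^{-1}\ge c$. So $Y_j$ is conditionally normal with standard deviation at least $c\|r^{(j)}\|$.

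For a normal variable $Y$ with standard deviation $s$, and for $v\ge1$ with $wv\le s$,
\[
P(\lambda-w\le Y\le\lambda)\le C(wv/s)P(Y>\lambda)+e^{-v^2/2}.
\]
Indeed, let $b=\{\lambda-E(Y)\}/s$. If $b\ge v+1$, the last term suffices. Otherwise the standard normal density on $[b-w/s,b]$ is at most $Cv$ times the normal tail probability at $b$, by the Mills ratio bound.

Apply this to $\pm Y_j$ with $v^2=2l_n$, on the event $\|r^{(j)}\|\ge\sigma n^{1/2}/(9K)$, and sum over $j$. We get
\[
E\big[|N|\,1\{\|r\|\ge\sigma n^{1/2}/(9K)\}\big]\le C\eta d_n+2pe^{-l_n}=o(d_n).
\]

{\it Step 2. Few other variables enter.} Let $u=-e_S$, and let $B_S$ be the part of the support of $\hb_{-S}$ outside $\mA\cup N$. By (\ref{impute}) and the optimality conditions, $|\ip{X_{\cdot j}}{r(y+u)-r}|\ge w$ for $j\in B_S$.

Put $k_1=\lceil C_1kl_n^2/\eta^2\rceil$ for a large constant $C_1$, so that $k_1l_n=o(d_n)$. There are at most $e^{k_1l_n}$ sets $B$ of at most $k_1$ columns. By (\ref{sv}), all of them satisfy $\|X_{\cdot B}\|^2\le Cn$, with $C$ free of $C_1$. If $|B_S|\ge k_1$, then
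\[
C_1kl_n\sigma^2n\le k_1w^2\le Cn\|u\|^2\le Cnkl_n\sigma^2 ,
\]
which is false for large $C_1$. So $|B_S|<k_1$.

{\it Step 3. The fitted values.} Let $P$ be the projection on the span of the columns in $\mA$. For $|B|\le k_1$, let $P_B$ be the projection on the span of the columns in $\mA\cup N\cup B$. For fixed $B$, the projections $P$ and $P_B-P$ have rotation invariant laws, and the second has rank at most $|N|+k_1$. Lemma \ref{rot}(a) and a union bound over $S$ and $B$ give, uniformly over $B$ and over $v$ supported on at most $k$ indices,
\[
\|Pv\|^2=\{1+o_p(1)\}h\|v\|^2,\qquad\|(P_B-P)v\|^2=o_p(h)\|v\|^2 .
\]
Take $B=B_S$. The vector $\Xi=X(\hb-\hb_{-S})=\mu(y)-\mu(y-e_S)$ lies in the range of $P_B$. By (\ref{firm}) and (\ref{known}),
\[
\|\Xi-P_Be_S\|^2\le\|P_Be_S\|^2-\ip{\Xi}{e_S}=\|P_Be_S\|^2-\ip{e_S-r_S}{e_S}=o_p(h)\|e_S\|^2 .
\]
Since $X\phi_S=Pr_S/\kappa$, we obtain
\begin{equation}\label{fit}
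\|X(\hb-\hb_{-S}-\phi_S)\|=o_p(h^{1/2})\|r_S\|,\qquad\|X\phi_S\|^2=\{1+o_p(1)\}h\|r_S\|^2/\kappa^2 .
\end{equation}
This proves the second half of (i).

{\it Step 4. The coefficients.} The set $\mA\cup N\cup B_S$ has at most $d$ elements, where $d$ is the integer part of $\min[p,2Kd_n,\{1-1/(2K)\}n]$. By (C4) there are at most $e^{Cn}$ sets of $d$ columns. We claim that all $b$ with at most $d$ nonzero entries satisfy
\begin{equation}\label{re}
cn^{1/2}\|b\|\le\|Xb\|\le C_2n^{1/2}\|b\| .
\end{equation}
The upper bound follows from (\ref{sv}) and a union bound. For the lower bound, take an $\varepsilon$-net of the unit vectors on each support. A fixed unit vector has $P(\|Xb\|\le2C_2\varepsilon n^{1/2})\le(C\varepsilon)^n$. The union bound over the nets is $e^{Cn}(3/\varepsilon)^d(C\varepsilon)^n\le e^{C'n}\varepsilon^{n/(2K)}$, which tends to zero for a small constant $\varepsilon$. So (\ref{re}) holds with $c=C_2\varepsilon$. Together with (\ref{fit}), it proves the first half of (i).

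{\it Step 5. The prediction.} Given the data, $\bX_0^\top(\hb-\hb_{-S}-\phi_S)$ is a centred normal variable. By (\ref{known}), (\ref{fit}), (\ref{re}) and (\ref{top}), its standard deviation is $o_p\{\sigma(h\Lambda_k/n)^{1/2}\}$. A union bound gives
\[
\max_{|S|=k}|\bX_0^\top(\hb-\hb_{-S}-\phi_S)|=o_p\{\sigma\Lambda_k(h/n)^{1/2}\}.
\]
As $S_0$ maximizes $\bX_0^\top\phi_S$, it remains to show that this maximum is at least $c\sigma\Lambda_k(h/n)^{1/2}$.

We have $\bX_0^\top\phi_i=a_ir_i/\kappa$, where $a=X_{\cdot\mA}(X_{\cdot\mA}^\top X_{\cdot\mA})^{-1}\bX_{0,\mA}$. By (\ref{re}), $\|a\|^2\ge c\|\bX_{0,\mA}\|^2/n\ge ch$, and $\ip{a}{r}$ has conditional standard deviation at most $C\|r\|/n^{1/2}$. So the cosine of the angle between $a$ and $r$ is $O_p(\df^{-1/2})=o_p(1)$. By rotation invariance, orthonormalizing $(r,a)$ gives a uniformly distributed pair. Lemma \ref{rot}(b) and (\ref{top}) then provide a group of size $k$ with
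\[
\sum_{i\in S}a_ir_i\ge\{c-o_p(1)\}\|a\|\|r\|\Lambda_k/n\ge c'\sigma\Lambda_k(h/n)^{1/2}.\qquad\blacksquare
\]

\subsection*{Proof of Theorem \ref{glm}}

After a linear change of coordinates, $\Sigma=I$, the penalty is $\nu$-strongly convex with $\nu=n/K$, and $X=(w,G)$. Here $w$ is the first column, and $G$ is a standard Gaussian matrix independent of $(w,y)$. We condition on $(w,y)$. Let $\xi$ be an independent standard normal vector in $\mR^{p-1}$, identified with $(0,\xi)\in\mR^p$. With probability at least $1-C/n$,
\[
\|X\|+\|\xi\|\le Cn^{1/2},\qquad\max_i|w_i|\le C(\log n)^{1/2},
\]
and we work on this event.

Let $F_S(\omega)$ minimize $L_{-S}(b)-\ip{\omega}{b}$. Then $\nu F_S\in\mF_p$, $\hb_{-S}=F_S(0)$ and $\hb=F_S(X_S^\top\psi_S)$. Put $\varepsilon=n^{-7}$ and
\[
\hat v=\ip{\xi}{F_\emptyset(\varepsilon\xi)-\hb}/\varepsilon\in[0,C].
\]
For $|S|=k\ge1$, let $x=C_0k\log n$ with $C_0$ a large constant, and let $\delta=(x/n)^{1/2}$. We always have $\|X_S(\hb-\hb_{-S})\|\le C\|\psi_S\|$. We may therefore assume that $\delta\le1$ and $\|\psi_S\|\ge n^{-5}$.

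For $v\in\mR^S$ define
\[
\Xi(v)=\{F_S(X_S^\top v+\varepsilon\xi)-F_S(X_S^\top v)\}/\varepsilon,\qquad a(v)=\ip{\xi}{\Xi(v)} .
\]
Steps 1 and 2 show that, for fixed $S$ and fixed $v$ with $n^{-5}\le\|v\|\le Kn^{1/2}$, outside an event of probability $Ce^{-x}$,
\begin{equation}\label{claim}
\big\|X_S\{F_S(X_S^\top v)-F_S(0)\}-a(v)v\big\|\le C\delta\|v\|,\qquad\|X_S\Xi(v)\|\le C\delta .
\end{equation}

{\it Step 1. The component along $v$.} Condition also on the rows outside $S$, which fixes $F_S$. Put $z=G_S^\top v/\|v\|$, which is standard normal, $\alpha=\ip{w_S}{v}$ and $s=\varepsilon/\|v\|\le n^{-2}$. Let $F(z)$ consist of the last $p-1$ coordinates of
\[
\nu\{F_S(\alpha,\|v\|z)-F_S(\alpha,0)\}/\|v\| .
\]
Then $F\in\mF_{p-1}$ and $F(0)=0$. In the notation of Lemma \ref{stein}, $Q=\nu a(v)$, and $\Delta$ consists of the last $p-1$ coordinates of $\nu s\,\Xi(v)$. We may assume that $\|z\|\le Cn^{1/2}$, so that $|\ip{z}{\Delta}|\le Csn$. The two parts of the lemma, with $\theta=\pm\delta/2$, show that both $\ip{z}{F(z)}$ and $Q$ are within $C\delta n$ of $\dv F(z)$. Thus
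\begin{equation}\label{g1}
|\ip{z}{F(z)}/\nu-a(v)|\le C\delta .
\end{equation}

We need a finer bound on $\ip{z}{\Delta}$, and use the Gaussian rotation argument of Pisier (1986). Let $f(z)=\ip{z}{F(z)}$, so that $\|\nabla f(z)\|\le2\|z\|$, and let $z_\varphi=z\cos\varphi+\xi\sin\varphi$. For each $\varphi$, the derivative of $z_\varphi$ in $\varphi$ is standard normal and independent of $z_\varphi$. So the derivative of $f(z_\varphi)$ has $L^x$ norm at most $C(xn)^{1/2}=C\delta n$. Integrate up to $\varphi=\arctan s$ and apply Markov's inequality to get $|f(z_\varphi)-f(z)|\le Cs\delta n$, outside an event of probability $e^{-x}$.

At this angle $z_\varphi=(z+s\xi)\cos\varphi$, so $|f(z+s\xi)-f(z_\varphi)|\le Cs^2n$. Moreover,
\[
f(z+s\xi)-f(z)=\ip{z}{\Delta}+s\ip{\xi}{F(z)}+s^2Q,
\]
and $|\ip{\xi}{F(z)}|\le C\delta n$ outside an event of probability $Ce^{-x}$. We conclude that
\begin{equation}\label{g2}
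|\ip{z}{\Delta}|\le Cs\delta n .
\end{equation}

{\it Step 2. The other components.} The matrix $G_S-vz^\top/\|v\|$ is Gaussian and independent of $(z,\xi)$. So for $b=F(z)$ and for $b=\Delta$, outside an event of probability $Ce^{-x}$,
\[
\big\|G_Sb-\ip{z}{b}v/\|v\|\big\|\le Cx^{1/2}\|b\| .
\]
Here $\|F(z)\|\le Cn^{1/2}$ and $\|\Delta\|\le Csn^{1/2}$.

The first column has $\|w_S\|\le Cx^{1/2}$. It therefore contributes at most $C\delta\|v\|$ to $X_S\{F_S(X_S^\top v)-F_S(\alpha,0)\}$, and at most $C\delta$ to $X_S\Xi(v)$. Finally, $\|X_S\{F_S(\alpha,0)-F_S(0)\}\|\le Cn^{1/2}|\alpha|/\nu\le C\delta\|v\|$. Combining these bounds with (\ref{g1}) and (\ref{g2}) gives (\ref{claim}).

{\it Step 3. All groups.} On the stated range of $v$, the left sides of (\ref{claim}) are Lipschitz in $v$ with constant $Cn/\varepsilon=Cn^8$. Take an $n^{-14}$-net of this range, with at most $(Cn^{15})^k$ points. For $C_0$ large enough, a union bound shows that (\ref{claim}) holds for all $S$ and $v$ with probability at least $1-C/n$. In particular it holds at $v=\psi_S$.

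{\it Step 4. The constant does not depend on the group.} Let $b_1=F_\emptyset(\varepsilon\xi)$, let $\tilde\psi$ be the vector of scores at $b_1$, and put $u=\tilde\psi_S-\psi_S$. Then $b_1=F_S(X_S^\top\tilde\psi_S+\varepsilon\xi)$. Let
\[
b_2=F_S(X_S^\top\psi_S+\varepsilon\xi)=\hb+\varepsilon\,\Xi(\psi_S).
\]
Since $\rho'$ is increasing and $K$-Lipschitz, $\ip{u}{X_S(b_1-\hb)}\le-\|u\|^2/K$. By (\ref{firm}) for $\nu F_S$ and by (\ref{claim}),
\[
\nu\|b_1-b_2\|^2\le\ip{u}{X_S(b_1-b_2)}\le-\|u\|^2/K+C\varepsilon\delta\|u\|\le C\varepsilon^2\delta^2 .
\]
Therefore $|\hat v-a(\psi_S)|\le\|\xi\|\|b_1-b_2\|/\varepsilon\le C\delta$. Substituting this in the first inequality of (\ref{claim}) proves the theorem. $\blacksquare$

\end{document}
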